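# Exact percolation threshold of developing and decaying networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the percolation problem for networks that grow by preferential linking and lose links as they grow. At each step (i) a new site is attached preferentially to a random number of old sites, (ii) links are added preferentially between old sites at a rate $a$, and (iii) randomly chosen links are removed at a rate $r$. We prove that the percolation threshold vanishes for $a\ge r$. For $a<r$ it is the zero of an explicit function, which also gives the mean cluster size. The transition is then of finite order, unlike that of purely growing networks, and we find its exponent. Below the threshold, the cluster sizes have an exponential tail exactly when the mean degree of a site decreases exponentially in logarithmic time.

---

Preferential linking [1] produces scale-free networks, and Dorogovtsev and Mendes [2] showed that the scaling survives when links also appear or break between old sites at a rate $c$. They obtained the exponents $\beta=(1+2c)/[2(1+c)]$ of the mean degree of a site and $\gamma=1+1/\beta$ of the degree distribution. Their decaying network, $c<0$, falls apart into clusters. They could not locate its percolation threshold, saw no change in the clusters at $c=-1/2$, and asked what this point means.

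The degrees in such models are now well understood [3–6], including the change from a power law to an exponential tail [5,6]. The clusters are understood mainly in the absence of removal. There the threshold is known for several growing networks, and the transition, where its order has been found, is of infinite order [7–10]. Recent work describes the subcritical and critical clusters [11,12].

Less is known when removal accompanies growth. Thresholds have been obtained for uniform attachment, with removal of links [13,14] or of sites [15]. For preferential attachment, Chung and Lu [4] bounded the components by comparison with static graphs. The result closest to ours is due to Johansson [16], who removed the *oldest* links and proved that a giant cluster exists if and only if each new site brings at least two links. To our knowledge, neither the threshold nor the critical behaviour has been found for preferential linking with random removal. This letter determines both.

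The network starts from any finite graph with at least one link. At each step we draw an independent copy of a bounded triple $(M,A,R)$ of nonnegative integers and do the following.

(i) A new site is added, with $M$ links to old sites.

(ii) $A$ links are added between old sites.

(iii) $R$ old links, chosen uniformly, are removed, unless this would remove all of them.

Every old site in (i) and (ii) is chosen independently, with probability proportional to its degree at the start of the step. We allow loops and multiple links. Their effect was neglected in the calculation of Ref. [2], and they never arise in its decaying network.

Let $\varphi(z)=\langle z^M\rangle$, $m=\varphi'(1)$, $m_2=\varphi''(1)$, $m_3=\varphi'''(1)$, $a=\langle A\rangle$ and $r=\langle R\rangle$. We assume that $m$, $a+r$ and $\lambda=m+a-r$ are positive. At time $t$ there are then $\lambda t+o(t)$ links. Put

$$\beta=\frac{m+2a-2r}{2\lambda},\qquad \gamma=1+\frac1\beta\quad(\beta>0). \tag{1}$$

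Reference [2] treats $M=1$, with either $a=c$, $r=0$ or $a=0$, $r=-c$.

At time $t$ we retain each link with probability $p\in(0,1]$, so $p=1$ gives the network itself. We study the limiting fraction $\pi_n(p)$ of sites in clusters of size $n$, together with $\theta=1-\sum_n\pi_n$ and $\chi=\sum_n n\pi_n$. Limits in $t$ are in probability, and $\asymp$ denotes equality up to bounded positive factors. We prove four statements.

**(A)** The limits $\pi_n$ exist. The largest cluster has $\theta t+o(t)$ sites, and the second largest has $o(t)$.

**(B)** If $a\ge r$, then $\theta(p)>0$ for every $p>0$.

**(C)** If $a<r$, the entire function

$$y(p)=1-\frac pr\int_0^1 z^{-a/r}e^{-mp(1-z)/r}\Big[m+a(2+pz)+\frac{m_2}{2}(1+pz)^2\Big]dz \tag{2}$$

has exactly one positive zero $p_c$, except when $a=m_2=0$, in which case it has none and we set $p_c=\infty$. Then $\theta(p)>0$ if and only if $p>p_c$, and

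$$\chi(p)=1+\frac{2\lambda p}{y(p)}\qquad(p<p_c). \tag{3}$$

If $p_c<1$, then as $p\downarrow p_c$,

$$\theta(p)\asymp\begin{cases}p-p_c, & \beta<1/3,\\ (p-p_c)/|\ln(p-p_c)|, & \beta=1/3,\\ (p-p_c)^{1/(\gamma-3)}, & 1/3<\beta<1/2.\end{cases} \tag{4}$$

**(D)** For $a<r$ and $p<p_c$, the $\pi_n$ decay exponentially in $n$ if and only if $\beta<0$.

Our tools are standard ones: rate equations for clusters [7,8], weighted by their link ends as in Ref. [17], a ghost field [18], and sprinkling [19]. The difficulty is that removal splits clusters, so the equation for their sizes does not close. We obtain a closed equation by counting *subtrees*, since a subtree that loses a link simply disappears.

A subtree of type $(n,b)$ consists of $n$ sites and $n-1$ links connecting them, such that the total degree of the sites is $D=2(n-1)+b$. Let $N_t(n,b)$ be the number of these subtrees. A site belongs to boundedly many subtrees of a given type. Hence $N_t=O(t)$, and one step changes $N_t$ by $O(1)$.

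We need two observations. First, only $O(t)$ link ends are ever created up to time $t$, so only $O(t/K)$ sites have ever had degree above $K$. Second, two objects chosen at step $t$ coincide, or are joined by a path of bounded length, with all the sites involved of degree at most $K$, with probability $O_K(1/t)$. It follows that only $o(t)$ subtrees of a given type have an additional link between their sites.

Up to an error $o(1)$ in the expected change of $N_t$, a subtree therefore makes the following transitions, each with probability $1/t$ times the stated rate:

$$b\to b+1:\ \frac{m+2a}{2\lambda}D,\qquad b\to b-1:\ \frac r\lambda\, b,\qquad \text{destruction}:\ \frac r\lambda(n-1). \tag{5}$$

New subtrees arise when the new site joins smaller subtrees (possibly none), or when a link of kind (ii) joins two of them.

Fix $n$, and count only the subtrees whose total degree has stayed at most $K$ since their creation. By the first observation this misses $O(t/K)$ subtrees of each type. The counts form a finite vector $Z_t$ with expected increment $Z_tQ/t+I+o(1)$. Here $Q$ is the generator (5), killed when $D>K$. The creation rate $I$ involves only smaller subtrees, so it is constant by induction on $n$. The matrices $1+Q/t$ are substochastic for large $t$ and the martingale increments are bounded, so

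$$Z_t/t\to I(1-Q)^{-1}=I\int_0^\infty e^{-\tau}e^{Q\tau}d\tau .$$

Letting $K\to\infty$, we find that $N_t(n,b)/t$ has a limit $T_{n,b}$, which satisfies the stationary equations. In terms of

$$\Phi=\sum_{n,b}T_{n,b}X^nu^b,\qquad \psi=\frac{L\Phi}{2\lambda},\qquad \sigma=\frac{\partial_u\Phi}{2\lambda},\qquad L=2X\partial_X+u\partial_u-2, \tag{6}$$

these equations read

$$\Phi+\frac r\lambda B\Phi=U\equiv X\varphi(u+\psi)-(m+2a)(1-u)\psi+a\psi^2, \tag{7}$$

where $B=X\partial_X-(1-u)\partial_u-1$. The terms $X\varphi(u+\psi)$ and $a\psi^2$ are the two ways of creating a subtree.

The case $n=1$ recovers the known description of the degrees. The distribution $P(k)=T_{1,k}$ is that of the linear birth and death process (5), started at $M$ and stopped at an exponential time $\tau$ of mean one. Its mean is $m/(1-\beta)=2\lambda$, which is the limit of the mean degree. Sites of large degree therefore hold a uniformly small fraction of the link ends. We refer to this fact as *tightness*.

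For $\beta\le0$ all moments of $P$ are finite. For $\beta>0$ the $l$th moment of the process at time $\tau$ is $\asymp e^{l\beta\tau}$. The Markov and Paley–Zygmund inequalities, integrated against $e^{-\tau}$, give $\sum_{k'>k}P(k')\asymp k^{-1/\beta}$. The mean number $\nu$ of other links at a random link end is infinite for $a\ge r$, that is, for $\beta\ge1/2$. Otherwise the second moment of the process gives

$$\nu=\frac{m+2a+m_2/2}{r-a}. \tag{8}$$

We now pass to clusters. A subtree is a cluster when its own links are retained and the $b$ others are not. There are only $O(t/K)$ clusters of total degree above $K$. Chebyshev's inequality thus gives

$$\pi_n=n\sum_bT_{n,b}\,p^{n-1}(1-p)^b . \tag{9}$$

Since $\pi_n\le1$ for every $p$, the series $\Phi$ is analytic for $|X|+|u|<1$.

Mark each site independently with probability $g=1-x\in(0,1)$, and choose a random end of a random link. Let $\eta$ be the limiting probability that the site at this end is connected to a marked site by retained links (a marked site is connected to itself). Let $\zeta$ be the same probability when the chosen link may not be used. Let $\omega$ be the probability that the latter event occurs at both ends. By tightness, with $X=px$ and $u=1-p$,

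$$\psi=p(1-\eta),\qquad \sigma=p(1-\zeta),\qquad \eta=(1+p)\zeta-p\omega,\qquad g\le\zeta\le\eta. \tag{10}$$

The corresponding probability for a random site is $\Theta=1-\sum_n\pi_nx^n=1-X\partial_X\Phi/p$. Solving Eqs. (6) and (7) for $X\partial_X\Phi$ gives

$$\Theta=1-x\varphi(1-p\eta)-mp\eta-ap\eta^2+2\lambda p\zeta-(\lambda-r)p\omega. \tag{11}$$

Apply $\partial_u$ and $L$ to Eq. (7), and use $[L,B]=[\partial_u,B]=[\partial_u,L]=\partial_u$. We obtain two quasilinear equations with common characteristics. Put $w=-\partial_\psi U$, and from now on let a prime on a variable denote the derivative with respect to the parameter $s$ of a characteristic. Then

$$\begin{aligned}X'&=2X(r+w), &\sigma'&=\partial_uU-(2\lambda-w)\sigma,\\ p'&=2rp-(1-p)w,\quad &\psi'&=u\,\partial_uU+2(m+2a)p\psi-2a\psi^2-2(\lambda-r)\psi-2r\sigma,\end{aligned} \tag{12}$$

where $\partial_uU=X\varphi'(u+\psi)+(m+2a)\psi$. In the variables (10) we have $w=pv$, with $v=m+2a\eta-(1-g)\varphi'(1-p\eta)$, and

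$$\begin{aligned}p'&=p\,[2r-(1-p)v], &\zeta'&=m\eta-(2m+2a-v)\zeta,\\ g'&=-(1+p)(1-g)v,\quad &\eta'&=[(1+p)m-2\lambda+(1-p)v+2ap\eta]\,\eta-2r\zeta.\end{aligned} \tag{13}$$

It is convenient to use the ratios $Y=g/\zeta$, $\kappa=\omega/\zeta$, $\rho=\eta/\zeta=1+p-p\kappa$ and $W=v/\zeta$. The last is a polynomial in $p,\zeta,Y,\kappa$. Equations (13) become

$$\begin{aligned}\zeta'/\zeta&=-(m+2a)+mp(1-\kappa)+v,\\ Y'&=-(1+p-pg)W+(2m+2a-m\rho)Y,\\ \kappa'&=-[m\rho-(1-2p)v]\kappa+2pv-2a\rho^2\zeta .\end{aligned} \tag{14}$$

We launch a characteristic from $(p,g)=(\varepsilon,g_0)$, with $g_0$ fixed and $\varepsilon\to0$. As long as $g>0$ and $p\le1$, it carries the true values of $\zeta$ and $\eta$. A giant cluster appears when it reaches $g=0$ with $\zeta>0$.

We first treat the developing networks, $a\ge r$, for which $a>0$. Since $\rho\ge1$ and $W\ge mY+2a$, Eqs. (13) and (14) give

$$(1-Y)'\ge2a(1-Y),\qquad p'\le2ap .$$

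Let $b$ be the number of other links at a random link end. Then $1-\zeta\le x\langle(1-pg)^b\rangle$. As $\langle b\rangle=\nu=\infty$, the number $p_1=\varepsilon/(1-Y(0))$ tends to zero with $\varepsilon$.

The ratio $p/(1-Y)$ does not increase, so $p\le p_1$ along the characteristic. The quantity $1-Y$ grows exponentially, so $g$ reaches zero at a finite $s$. The rates $p'/p$ and $\zeta'/\zeta$ are bounded, so $p$ and $\zeta$ are still positive there. Because $\zeta(p,g)$ is nondecreasing in $p$, we get $\zeta(p_1,0+)>0$. A positive fraction of the link ends therefore lies in arbitrarily large clusters. By tightness, so does a positive fraction of the sites. Thus $\theta(p_1)>0$, and (B) follows because $\theta$ is nondecreasing.

We turn to the decaying networks, $a<r$. At $\zeta=\kappa=0$, Eqs. (13) and (14) reduce to the linear equation

$$2rp\,\dot y=F(p,y)\equiv2(a-mp)y-(2a+m_2p)(1+p)^2, \tag{15}$$

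where a dot means $d/dp$. The function (2) is its solution that is analytic at $p=0$.

If $a=m_2=0$, then $y=e^{-mp/r}$. Otherwise Eq. (15) shows that $y\,e^{mp/r}p^{-a/r}$ decreases strictly to $-\infty$, so $y$ has a single positive zero. With $W_0=my+(1+p)(2a+m_2p)$, differentiation gives

$$2rp\,\ddot y+2(r-a+mp)\dot y=\partial_pF=-2W_0-m_2(1+p)^2 . \tag{16}$$

Hence $\dot y(0)=-\nu$. Moreover $\dot y<0$ on $[0,p_c]$, since at a first zero of $\dot y$ Eq. (16) would give $\ddot y<0$.

To see how closely a characteristic follows $y$, define

$$q=p-g\,\frac{p(1-p)}{1+p},\qquad \Delta=Y-y(q),\qquad j=\kappa-\zeta\,(y-p\dot y). \tag{17}$$

For small $\zeta$, the variables $(p,\zeta,\Delta,j)$ are analytic coordinates, so $\Delta'$ and $j'$ are analytic functions of them. Four substitutions into Eqs. (13) and (14) determine their form.

1. At $p=0$, we have $\Delta'=2a\Delta$ and $j'=-(m-v)j$.

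2. At $\zeta=j=0$, we have $\Delta'=2(a-mp)\Delta$ and $j'=0$.

3. At $\Delta=j=0$, both $Y'$ and $[y(q)]'$ equal $-2r\nu p(1-\zeta)+O(p^2)$, by Eq. (8). So $\Delta'=O(p^2)$ there.

4. At $\Delta=j=0$ and to first order in $\zeta$, we have $g=\zeta y$, $\kappa=\zeta(y-p\dot y)$ and

$$\begin{aligned}Y'&=F(p,Y)+p(g+\kappa)W_0+m_2p(1+p)^2g+\tfrac12m_3p^2(1+p)^3\zeta,\\ q'&=2rq+4rp^2g/(1+p)^2,\\ \kappa'&=\zeta\,[-m(1+p)(y-p\dot y)+2pW_0-2a(1+p)^2].\end{aligned}$$

In the last case Eqs. (15) and (16) give, to first order, $j'=0$ and $\Delta'=p^2\zeta S(p)$, where

$$S=W_0\Big(\frac{4y}{1+p}-\dot y\Big)+2m_2(1+p)y+\frac{m_3}2(1+p)^3-\frac{4r\,y\dot y}{(1+p)^2}. \tag{18}$$

Every term is nonnegative on $[0,p_c]$, and the first is positive. This positivity is the reason for the shift from $p$ to $q$.

Let $\bar p=1$ if $p_c\ge1$. Otherwise take $\bar p\in(p_c,1)$ so close to $p_c$ that $S>0$ and $\dot y<0$ on $[0,\bar p]$. Put $J=j/(p\zeta)$. By Taylor's theorem, the four facts give, for $p\le\bar p$ and small $\zeta,\Delta,J$,

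$$\begin{aligned}\Delta'&=[2a+O(p)]\,\Delta+p^2\zeta\,[S(p)+O(\zeta+|J|)],\\ J'&=-[2(r-a)+O(p+\zeta)]\,J+O(|\Delta|+\zeta).\end{aligned} \tag{19}$$

Next we need the initial values. Let $b_1,b_2$ be the numbers of other links at the two ends of a random link. The counting argument for $n=2$ applies equally when $b_1$ and $b_2$ are recorded separately. A link starts with independent values of finite mean, or with one value bounded and the other of finite mean. The two values then evolve independently, and their means grow at most by a factor $O\big((1+\tau)e^{\max(\beta,0)\tau}\big)$. Since $2\beta<1$, integration against $e^{-\tau}$ gives $\langle b_1b_2\rangle<\infty$.

Exclude the chosen link. The probability that a retained path of two links leaves a given end is at most $p^2\langle(b_1+1)(b_2+1)\rangle$. (Tightness lets us bound the degree of that end when taking the limit.) The probability that both ends have retained links is at most $p^2\langle b_1b_2\rangle$. If $n_1,n_2$ are the sizes of the clusters at the two ends, then $\omega-\zeta^2$ is the covariance of $x^{n_1}$ and $x^{n_2}$. Hence

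$$1-\zeta=x\langle(1-pg)^{b}\rangle+O(p^2),\qquad \omega=\zeta^2+O(p^2).$$

For fixed $g_0$ it follows that

$$J(0)=O(\varepsilon),\qquad \Delta(0)=\frac{1-g_0}{g_0}\,h(\varepsilon g_0)+O(\varepsilon^2), \tag{20}$$

where $h(z)=\langle(1-z)^b-1+bz\rangle$. The tail of $P(k)$ gives $h=O(z^2)$ for $\beta<1/3$, $h\asymp z^2|\ln z|$ for $\beta=1/3$, and $h\asymp z^{\gamma-2}$ for $\beta>1/3$.

Follow the characteristic until $p=\bar p$, continuing the solution of the ordinary differential equations if $g$ becomes negative. Suppose that $\zeta$, $|\Delta|$ and $|J|$ stay below a small constant. Then $p'/p=2r+O(\zeta)$ and $\zeta'/\zeta=-(m+2a)+O(p+\zeta)$. While $p$ is small it grows exponentially and $\zeta$ decays exponentially, and the rest of the path takes a bounded time. So $\int(p+\zeta)\,ds$ is bounded, and

$$p\asymp\varepsilon e^{2rs},\qquad \zeta\asymp g_0e^{-(m+2a)s}.$$

Integrating Eq. (19), we find

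$$\Delta(s)=C_1\Delta(0)\,e^{2as}+C_2\,g_0\varepsilon^2e^{2as}\int_0^se^{(4r-m-4a)z}dz, \tag{21}$$

where $C_1$ and $C_2$ stay between positive constants.

We have $e^{2rs}=O(1/\varepsilon)$, $\Delta(0)=O(\varepsilon)$ and $a<r$. Therefore $\sup|\Delta|\to0$ as $\varepsilon\to0$. The second of Eqs. (19) then gives $\sup|J|=O(g_0)+o(1)$. If we fix $g_0$ small enough, the supposed bounds are never reached, and the estimates hold all the way to $\bar p$.

When $p$ is bounded away from zero, $e^{2rs}\asymp1/\varepsilon$ and $\zeta\asymp\varepsilon^{(m+2a)/(2r)}$. The exponent in the integral in Eq. (21) is $4r-m-4a=2\lambda(1-3\beta)$. For $\beta<1/3$ the second term of Eq. (21) dominates. For $\beta>1/3$ the first dominates, and for $\beta=1/3$ they are positive and comparable. Thus $\Delta\asymp H(\zeta)$, where

$$H(\zeta)=\zeta,\qquad \zeta|\ln\zeta|,\qquad \zeta^{\gamma-3}$$

for $\beta<1/3$, $\beta=1/3$ and $\beta>1/3$, respectively. In the last case we used $\gamma-2-a/r=(\gamma-3)(m+2a)/(2r)$.

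The difference $y(q)-y(p)$ is $O(\zeta)$, and it is nonnegative when $g\ge0$. For $g\ge0$ we therefore have the equation of state

$$\frac g\zeta-y(p)\asymp H(\zeta). \tag{22}$$

Also $\kappa=O(\zeta)$, so Eq. (11) gives

$$\Theta=g+2\lambda p\zeta+O(\zeta^2). \tag{23}$$

Fix $p$, and regard $g$ and $\zeta$ at this level as continuous functions of $\varepsilon$. Both tend to zero with $\varepsilon$. By Eq. (13), $g$ cannot become positive again once it has reached zero. So whenever $g>0$ at the level $p$, the characteristic carries the true value $\zeta(p,g)$.

If $p\le p_c$, then $Y=y(q)+\Delta$ is positive for all small $\varepsilon$. Indeed, $Y\le0$ would give $q\ge p$ with $q-p=O(|Y|\zeta)$, and hence $Y\ge\Delta-O(|Y|\zeta)$, which is impossible. All small positive values of $g$ are therefore attained. Equations (22) and (23) give $\theta=0$ and, for $p<p_c$, $\chi=\lim_{g\to0}\Theta/g=1+2\lambda p/y(p)$.

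If $p_c<1$, fix a small $\varepsilon_1$. For $p$ slightly above $p_c$, we still have $g>0$ at $\varepsilon=\varepsilon_1$. On the other hand $g<0$ for sufficiently small $\varepsilon$, since $Y\to y(p)<0$. At the largest zero of $g$ below $\varepsilon_1$ we obtain $\zeta(p,0+)>0$, with

$$H(\zeta)\asymp-y(p)\asymp p-p_c .$$

With Eq. (23) this is Eq. (4). The monotonicity of $\theta$ completes the proof of (C).

To prove (D), first let $\beta\ge0$. Then $P(k)$ has no exponential moment. For $\beta>0$ its tail is a power law. For $\beta=0$ the birth and death process has a geometric tail whose ratio tends to one as $\tau\to\infty$. A cluster contains the retained neighbours of each of its sites, so $\pi_n$ has no exponential moment either.

Now let $\beta<0$. In the variables $(X,p,\psi/X,\sigma/X)$, the system (12) is polynomial and has the fixed point $(0,0,1,1)$. Its Jacobian there is block triangular. The eigenvalues are $2r$ and $-2\lambda\beta$ for the first two variables, and $-m$ and $-2\lambda$ for the last two.

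We use the unstable manifold theorem [20]. Near a hyperbolic fixed point of an analytic vector field, the points whose backward orbits stay nearby form an analytic manifold tangent to the unstable eigenspace. Here this manifold is a graph over $(X,p)$.

Start from any point $0<X<p$ with $p$ small. Since $v\le m+2a$, we have $p'\ge-2\lambda\beta p$, so $p$ decreases to zero along the backward characteristic. The ratios $\psi/X$ and $\sigma/X$ lie between $\langle(1-p)^{b+1}\rangle$ and $1$, so they stay near $1$. The true solution therefore lies on the manifold. Consequently, for a small level $p_0$, both $\zeta$ and $\eta$ extend analytically across $g=0$.

The flow (13) carries these values analytically from $p_0$ to any $p<p_c$. The induced map between the values of $g$ at the two levels has a nonzero derivative at $g=0$. This is because $\zeta$ changes by a bounded factor and $g/\zeta$ tends to $y>0$ at both levels. By Eq. (11), $\sum_n\pi_nx^n$ is analytic at $x=1$. Its coefficients are nonnegative, so by Pringsheim's theorem its radius of convergence exceeds one. This proves (D).

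It remains to prove the second part of (A). The fraction of sites in clusters larger than $K$ tends to $\theta$ as $t\to\infty$ and then $K\to\infty$, so there is nothing to prove if $\theta=0$. Let $\theta(p)>0$. By (B) and (C), $a+m_2>0$, and $\vartheta=\theta(p_1)/2$ is positive for some $p_1<p$. In what follows, the counts hold with probability tending to one, and the constants $c_i>0$ do not depend on $K$ or on the small number $\delta$.

Consider the time window $[(1-\delta)t,t]$. Call a link *old* if it is present throughout the window, and let $E$ be the set of ends of old links. The old links form a uniformly random subset of the links at the start of the window, of relative size $1-O(\delta)$. The retained old links therefore dominate percolation with parameter $p_1$. For every fixed $K$, at least $\vartheta t$ sites lie in their clusters of size greater than $K$. Call these clusters *seeds*.

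As in Ref. [16], we realize a preferential choice by copying the site of a uniformly chosen link end. We condition on the network at the start of the window, on the creation and removal times of all links, and on which links are retained.

A *bridge* is a link of kind (ii), or the first two links of a new site, created in the window, retained and not removed. It has two preferentially chosen ends, and it connects their sites. There are at least $c_1\delta t$ bridges.

For each preferential choice in the window, reveal whether it copies an end in $E$ and, if it does not, which end it copies. Only $O(\delta t)$ ends lie outside $E$, so only $O(\delta^2t)$ choices are of the second kind. Hence at least $c_1\delta t/2$ bridges have both preferential ends copied from $E$ and neither of them copied later. Reveal all choices except those of these bridges. The remaining choices are independent and uniform on $E$, and they affect no other link.

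Expose half of these bridges. There are at most $2^{t/K}$ ways to split the seeds into two groups with at least $\vartheta t/3$ sites each. Each site of a seed has an end in $E$, so a given split is crossed by no bridge with probability at most $e^{-c_2\delta t}$. For large $K$ every split is crossed. Some connected set $\Gamma$ then contains at least $\vartheta t/3$ sites of seeds.

Expose the first ends of the other half. At least $c_3\delta t$ of them fall in $\Gamma$. Expose everything except the second ends of these bridges. A cluster of the exposed graph with at least $K'$ ends in $E$ fails to be joined to $\Gamma$ with probability at most $e^{-c_4\delta K'}$.

In a cluster with more than $2K'$ sites but fewer than $K'$ ends in $E$, at least half of the sites touch a link created in the window. Such clusters contain $O(\delta t)$ sites in all. So the expected fraction of sites in clusters larger than $2K'$, other than the cluster of $\Gamma$, is at most $O(\delta)+e^{-c_4\delta K'}+o(1)$. Letting $K'\to\infty$ and then $\delta\to0$ proves (A).

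We now apply the results to networks without links of kind (ii). For $a=0$, Eq. (2) gives the threshold condition

$$m_2\int_0^{p_c}(1+z)^2e^{mz/r}\,dz=2r. \tag{24}$$

For slow removal, $p_c\sim(r/m)\ln(1+2m/m_2)$. The value $1/\nu$ for an uncorrelated network with the same degrees is only the zero of the tangent to $y$ at the origin. The exponents (4) nevertheless coincide with those found for uncorrelated scale-free networks [21].

The network itself has a giant cluster when $p_c<1$. Since $\int_0^1(1+z)^2e^z\,dz=2e-1$, this happens for every removal rate $r<m$ if and only if

$$\frac{m_2}{m}\ge\frac{2}{2e-1}.$$

In particular, with two or more links per new site the giant cluster survives even as the mean degree tends to zero, which parallels Ref. [16]. For $0<m_2/m<2/(2e-1)$ there is a single critical removal rate, given by Eq. (24) with $p_c=1$.

The decaying network of Ref. [2] has $m=1$ and $m_2=0$. It has no giant cluster for any $c<0$, and its mean cluster size is

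$$\chi=1+2(1+c)\,e^{1/|c|},\qquad -1<c<0. \tag{25}$$

Its threshold is thus at $c=0$, where $\chi$ has an essential singularity. The function (25) is analytic at $c=-1/2$, which may explain why nothing was seen there in simulations. By (D), the change occurs in the tail: the cluster sizes decay exponentially if and only if $c<-1/2$.

In summary, counting subtrees gives a closed equation for networks with preferential addition and random removal of links. From it we obtained the percolation threshold for all rates, the mean cluster size, and the order of the transition.

Several questions are not settled here. Is the tail of $\pi_n$ below the threshold of order $n^{1-\gamma}$ for all $0<\beta<1/2$? How large is the largest cluster at $p_c$? If linking is proportional to the degree plus a constant, how does the finite-order transition cross over to the infinite-order one as $r\to0$?

---

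[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] S. N. Dorogovtsev and J. F. F. Mendes, *Scaling behaviour of developing and decaying networks*, Europhys. Lett. **52**, 33 (2000).

[3] C. Cooper, A. Frieze and J. Vera, Internet Math. **1**, 463 (2004).

[4] F. Chung and L. Lu, Internet Math. **1**, 409 (2004).

[5] X.-Y. Wu, Z. Dong, K. Liu and K.-Y. Cai, arXiv:0806.4684.

[6] M. Deijfen and M. Lindholm, Physica A **388**, 4297 (2009).

[7] D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman and S. H. Strogatz, Phys. Rev. E **64**, 041902 (2001).

[8] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. E **64**, 066110 (2001).

[9] S. Dereich and P. Mörters, Ann. Probab. **41**, 329 (2013); M. Eckhoff, P. Mörters and M. Ortgiese, J. Stat. Phys. **173**, 663 (2018).

[10] R. S. Hazra, R. van der Hofstad and R. Ray, arXiv:2312.14085.

[11] S. Banerjee, S. Bhamidi, R. van der Hofstad and R. Ray, arXiv:2512.15561.

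[12] P. Mörters and L. Schätze, arXiv:2606.27844.

[13] T. S. Turova, Phys. Rev. E **65**, 066102 (2002); Electron. J. Probab. **12**, 1036 (2007).

[14] B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007).

[15] P. Mann, L. Fang and S. Dobson, arXiv:2609.18982.

[16] T. Johansson, arXiv:1610.04588.

[17] W. Pietsch, arXiv:cond-mat/0509214.

[18] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[19] M. Ajtai, J. Komlós and E. Szemerédi, Combinatorica **2**, 1 (1982).

[20] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 13.

[21] R. Cohen, D. ben-Avraham and S. Havlin, Phys. Rev. E **66**, 036113 (2002).
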